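\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\K{{\mathbb K}}
\def\LL{{\mathbb L}}
\def\PP{{\mathbb P}}
\def\M{{\mathcal M}}
\def\RR{{\mathcal R}}
\def\St{{\mathcal S}}
\def\GG{{\mathcal G}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}

\title[Differential Transcendence for Walks with Large Steps]{Differential Transcendence of Generating Functions\\ of Walks in the Quadrant with Large Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider weighted walks in the quadrant $\Z_+^2$ whose step set is non-singular, contains a large step, and has either small backward steps or small forward steps.

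The main result is that their generating function $Q(x,y;t)$ satisfies an algebraic differential equation in $x$, or in $y$, if and only if the orbit of the model is finite. When the orbit is infinite, there is no such equation in $t$ either. The positive weights, the size of the large steps and the critical exponent are arbitrary. Thus the D-algebraic models with an infinite group, which exist for small steps, have no analogue in this class.

The proof combines the first-passage representation of a root of the kernel with differential invariants, automorphisms of locally finite graphs and Fuchsian groups.
\end{abstract}

\maketitle

\section{Introduction}

A power series is \emph{D-algebraic} in a variable if it satisfies a non-trivial polynomial differential equation in this variable. Otherwise it is \emph{differentially transcendental}. Algebraic and D-finite series are D-algebraic, so differential transcendence is the strongest negative statement in the usual hierarchy of generating functions.

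For walks in the quadrant with steps in $\{-1,0,1\}^2$, the D-algebraic models are completely known. In the non-singular case, the proofs use an automorphism of an elliptic curve. With longer steps, this automorphism becomes a multivalued correspondence on a curve of arbitrary genus, and the question has remained open.

\subsection*{Walks on $\Z_+^2$}
A \emph{model} is a finite set $\St\subset\Z^2$ with weights $\mu(i,j)>0$. We put $\mu=0$ outside $\St$ and
\[
S(x,y)=\sum_{(i,j)\in\St}\mu(i,j)x^iy^j .
\]
The weight of a walk is the product of the weights of its steps. For $p=(p_1,p_2)\in\Z_+^2$, the coefficient of $x^iy^jt^\ell$ in $Q_p(x,y;t)$ is the total weight of the walks of length $\ell$ from $p$ to $(i,j)$ that stay in $\Z_+^2$. We write $Q=Q_{(0,0)}$, and often omit $t$.

\subsection*{A Functional Equation}
Suppose that no step has a coordinate smaller than $-1$. Define the \emph{kernel} $K=xy(1-tS(x,y))$ and the polynomials
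\[
E_1(x)=\sum_i\mu(i,-1)x^{i+1},\qquad E_2(y)=\sum_j\mu(-1,j)y^{j+1}.
\]
Removing the last step of a walk gives
\begin{equation}\label{fe}
K(x,y)\,Q_p(x,y)=x^{p_1+1}y^{p_2+1}-A_p(x)-B_p(y),
\end{equation}
where
\[
A_p=tE_1(x)Q_p(x,0)-t\mu(-1,-1)Q_p(0,0),\qquad B_p=tE_2(y)Q_p(0,y).
\]
The series $A_p$ and $B_p$ count the walks stopped at their first exit from the quadrant, by their exit point shifted by $(1,1)$. Exits at abscissa $-1$ are counted in $B_p$, the others in $A_p$.

\subsection*{Literature}
\begin{enumerate}
\item Small steps.\\
The systematic classification began with Bousquet-M\'elou and Mishna~\cite{BM}. Bernardi, Bousquet-M\'elou and Raschel~\cite{BBR} proved that nine unweighted models with an infinite group are D-algebraic. Dreyfus, Hardouin, Roques and Singer~\cite{DHRS} proved differential transcendence for the other non-singular ones. See~\cite{HS} for weighted models, \cite{DH} for the variable $t$, and~\cite{DER} for algebraicity and D-finiteness.

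\item Large steps.\\
Fayolle and Raschel~\cite{FR} describe the obstacles to an analytic approach. The closest work to ours is that of Bostan, Bousquet-M\'elou and Melczer~\cite{BBM}. They introduce the orbit, solve many models with a finite orbit, and prove non-D-finiteness when the excursion exponent is irrational. Bonnet and Hardouin~\cite{BH} define a Galois action on the orbit and prove algebraicity for some models. They also express the hope that the whole strategy of~\cite{BBR} can be adapted to large steps. We know of no published result on differential transcendence for non-singular models with large steps.

\item Green functions.\\
Ignatiouk-Robert~\cite{IR} obtains the asymptotics of Green functions in the quadrant with unbounded positive jumps. There is no formula for the roots of the kernel in that setting. Following~\cite{IR10}, she represents one root as a first-passage generating function. It is therefore analytic in an annulus, and she substitutes it in the functional equation to identify the dominant singularities.
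\end{enumerate}

\subsection*{A Quick Presentation}
We apply the idea of~\cite{IR} to the nature of $Q$. The first-passage root shows that $K$ remains irreducible over the series in $x$ and $t$. A differential equation for $A_p$ then yields a single equation which is rational both in $x$ and in $y$.

From this equation we extract a projective structure shared by the two variables. This step is a form of Lie's classification of pseudogroups of the line. Casale~\cite{Cas} used that classification for iterated rational maps.

The main step is to exclude such a structure when the orbit is infinite. Its singularities may be apparent, and they may lie on infinite orbits. We control them through bounded automorphisms of the graph of the orbit, in the spirit of Trofimov~\cite{Tro}. This turns the correspondence into an \'etale correspondence of orbifolds. As in Mochizuki~\cite{Moc} and Krishnamoorthy~\cite{Kri}, Margulis' theorem makes a hyperbolic one rigid, while the first-passage root shows that ours varies with $t$. The flat case corresponds to small steps.

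\section{Overview of the Results}

\subsection*{General Notations}
We put $k=\C(t)$, $\K=\C((t))$, $\RR_x=\C[[x,t]][1/t]$ and $\RR_y=\C[[y,t]][1/t]$. The fraction fields of $\RR_x$ and $\RR_y$ are $\M_x$ and $\M_y$. The Schwarzian derivative of a function $v$ of $z$ is
\[
\{v;z\}=(v''/v')'-\tfrac12(v''/v')^2 .
\]

An element is D-algebraic over a differential field if and only if it generates, with its derivatives, an extension of finite transcendence degree. Hence the D-algebraic elements form a differential field which contains the constants. This field is closed under algebraic extensions and under the solution of linear differential equations. A series that is D-algebraic in one variable remains so when another variable is set to $0$: first divide the equation by the largest possible power of that variable.

\subsection{Definitions and Assumptions}
\begin{defi}[Orbit, \cite{BBM}]
Two pairs $(u,v)$, $(u',v')$ of non-zero elements of an algebraic closure of $\C(x,y)$ are adjacent if $S(u,v)=S(u',v')$ and $u=u'$ or $v=v'$. The \emph{orbit} of the model is the connected component of $(x,y)$.
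\end{defi}

We use three assumptions.

\medskip\noindent
{\bf Assumption (A1)} {\em The set $\St$ is non-singular: it lies in no closed half-plane whose boundary contains the origin.}

\smallskip\noindent
{\bf Assumption (A2)} {\em The set $\St$ is not contained in $\{-1,0,1\}^2$.}

\smallskip\noindent
{\bf Assumption (A3)} {\em Every $(i,j)\in\St$ satisfies $i\geq-1$ and $j\geq-1$.}

\subsection{The Classification}
\begin{theorem}[Criterion for D-algebraicity]\label{th1}
Suppose that (A1) and (A2) hold, together with one of the following conditions:
\begin{enumerate}
\item[(B)] small backward steps: $\St$ satisfies (A3) and contains a non-zero point of $\Z_+^2$;
\item[(F)] small forward steps: $-\St$ satisfies (A3).
\end{enumerate}
Then the following assertions hold.
\begin{enumerate}
\item[i)] If the orbit is infinite, $Q(x,y;t)$ is differentially transcendental in each of the variables $x$, $y$ and $t$.
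\item[ii)] If the orbit is finite, $Q(x,y;t)$ is D-algebraic in $x$ and in $y$.
\end{enumerate}
Under (B), the same assertions hold for every $Q_p$.
\end{theorem}

The second requirement in (B) only excludes the models whose walks cannot leave the origin.

\subsection{Projective Structures on the Kernel Curve}\label{setting}
Assume (A1) and (A3). Consider the paths with steps in $\St$ from $(0,1)$ to the horizontal axis, stopped at their first visit to it. Let $Y_1(x)$ be their generating function, where $t$ marks the length and $x$ the final abscissa. It belongs to the field $\LL=\C((x))((t))$.

We will see that the substitution $y=Y_1$ embeds $\M_y$ and $F=\C(x,y)$ in $\LL$, and that $t=1/S(x,y)$ there. We regard $F$, $\M_x$ and $\M_y$ as subfields of $\LL$. The derivation $\partial=\partial/\partial x$ of $\LL$ is taken at fixed $t$. We write $y'=\partial y$. Then $\partial_y=\partial/y'$ acts on $\M_y$ as the partial derivative in $y$.

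\begin{defi}
A \emph{common projective structure} is a pair $r\in k(x)$, $\tilde r\in k(y)$ such that
\begin{equation}\label{proj}
\{y;x\}+\tilde r(y)\,y'^2=r(x).
\end{equation}
\end{defi}

\begin{theorem}[Existence of a Projective Structure]\label{th2}
Assume (A1) and (A3). Let $f\in\M_x$ and $g\in\M_y$ satisfy $f+y'g\in F$. Suppose that either $f\notin k(x)$, or $f=-y'g\neq0$. If $f$ is D-algebraic in $x$, there is a common projective structure.
\end{theorem}

\begin{theorem}[Rigidity]\label{th3}
Assume (A1)--(A3). If there is a common projective structure, the orbit is finite.
\end{theorem}

\noindent{\bf Remark.} Assumption (A2) is necessary. For small steps, the square of the holomorphic form on the elliptic kernel curve is rational in $x$ and in $y$. It always provides a solution of~\eqref{proj}.

\subsubsection*{Cases Not Covered}
We do not treat models with both large backward and large forward steps, numerical values of $t$, or the univariate series $Q(0,0;t)$ and $Q(1,1;t)$. For a finite orbit, Theorem~\ref{th1} makes no claim in the variable $t$.

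\subsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{app} gives two consequences of these theorems.
\item Section~\ref{prel} studies the first-passage root, the orbit and the kernel curve.
\item Theorems~\ref{th2} and~\ref{th3} are proved in Sections~\ref{sec2} and~\ref{sec3}.
\item Theorem~\ref{th1} is proved in Section~\ref{secB} under (B), and in Section~\ref{secF} under (F).
\end{itemize}

\section{Applications}\label{app}

There are $13\,110$ two-dimensional unweighted models with steps in $\{-2,-1,0,1\}^2$ and at least one coordinate $-2$. It is shown in~\cite{BBM} that $12\,870$ of them have an infinite orbit. All but $16$ of these are proved there to be non-D-finite.

\begin{cor}
For each of these $12\,870$ models, $Q$ is differentially transcendental in $x$, in $y$ and in $t$.
\end{cor}
\begin{proof}
Only (A1) has to be checked. Suppose that $\St\subset\{ai+bj\geq0\}$ with $(a,b)\neq(0,0)$. Then $a,b>0$, since otherwise one constraint is redundant or the walks stay on an axis. The model has a step with $i<0$, which forces $j=1$, and a step with $j<0$, which forces $i=1$. Hence $a=b$ and no coordinate equals $-2$, a contradiction.
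\end{proof}

The elements of $\M_x\cap\M_y$ are the analogues of the weak invariants of~\cite{BBR}. For small steps, these are D-algebraic. The next result shows that this part of the method of~\cite{BBR} cannot extend to large steps.

\begin{cor}
Assume (A1)--(A3) and that the orbit is infinite. Then every $W\in\M_x\cap\M_y$ with $\partial W\neq0$ is differentially transcendental in $x$.
\end{cor}
\begin{proof}
Apply Theorems~\ref{th2} and~\ref{th3} with $f=\partial W$ and $g=-\partial_yW$.
\end{proof}

\section{Preliminary Results}\label{prel}

From now on (A1) and (A3) hold. We write $S=\sum_{j=-1}^na_j(x)y^j$, where $n\geq1$ and $a_{-1}a_n\neq0$. Each lemma has a counterpart with the coordinates exchanged.

\subsection{The first-passage root}
\begin{lemma}\label{root}
One has $K(x,Y_1)=0$ and $Y_1=tE_1(x)/x+O(t^2)$. The exponents of $x$ in $Y_1$ are not bounded below.
\end{lemma}
\begin{proof}
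By (A3), a path cannot skip a level when it goes down. Cutting it after its first step, and then at its first visits to the lower levels, gives
\begin{equation}\label{fp}
Y_1=t\sum_{(i,j)\in\St}\mu(i,j)\,x^i\,Y_1^{j+1}.
\end{equation}
This proves the first two claims.

By (A1), some finite family of steps has sum $(-M,0)$ with $M\geq1$. Take $\ell$ copies of it, add one step $(i,-1)$, and sort the steps by decreasing second coordinate. The result is a first-passage path ending at abscissa $i-\ell M$. There is no cancellation, since the weights are positive.
\end{proof}

In particular $\partial Y_1\neq0$, so $Y_1$ is transcendental over $\K$. By Weierstrass preparation, the substitution $y=Y_1$ is injective on $\C[[y,t]]$. Since $t=1/S(x,Y_1)$, the elements $x$ and $Y_1$ are algebraically independent over $\C$. This justifies the conventions of Section~\ref{setting}, and $F=k(x,y)$.

\begin{lemma}\label{disj}
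As a polynomial in $y$, the kernel is irreducible over $\M_x$. Hence $F$ and $\M_x$ are linearly disjoint over $k(x)$. Moreover, $k$ is algebraically closed in $F$.
\end{lemma}
\begin{proof}
The $t$-adic Newton polygon of $K$ shows that, apart from $Y_1$, there are $n$ roots, all of valuation $-1/n$. So $K/(y-Y_1)$ is irreducible over $\LL$. If $K$ were reducible over $\M_x$, we would have $Y_1\in\M_x$.

The element $txa_n(x)Y_1$ is integral over $\C[[x,t]]$, which is integrally closed. It would therefore lie in $\C[[x,t]]$. Since $xa_n(x)$ is a power of $x$ times a unit, this contradicts Lemma~\ref{root}.

An element of $F$ algebraic over $k$ is killed by $\partial$, so it lies in $\K\subset\M_x$. It then belongs to $F\cap\M_x=k(x)$, hence to $k$.
\end{proof}

\begin{lemma}\label{prim}
The extension $F/k(x)$ has degree $n+1$ and no proper intermediate field.
\end{lemma}
\begin{proof}
This extension is $\C(x)(y)/\C(x)(S)$. The place $S=\infty$ has two extensions to $F$, both rational: $y=0$ with ramification index $1$, and $y=\infty$ with index $n$.

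Let $F'$ be an intermediate field. If these two places agree on $F'$, the index of their restriction over $k(x)$ divides $1$, and $F'=k(x)$. If they differ on $F'$, then $y=0$ is unramified and is the only place above its restriction, and $F'=F$.
\end{proof}

\subsection{The graph of the orbit}
Let $\overline F$ be an algebraic closure of $F$, and $\bar k$ the algebraic closure of $k$ in it. By Lemma~\ref{disj}, $F\bar k=F\otimes_k\bar k$. This is the function field of a smooth projective curve $C$ over $\bar k$. Every pair $(u,v)$ of the orbit is a generic point of $C$.

Define a bipartite graph $\GG$ as follows. Its vertices are the first coordinates of the pairs of the orbit on one side, and their second coordinates on the other. Its edges are the pairs themselves. The neighbours of a first coordinate $u$ are the roots of $K(u,\cdot)$, and symmetrically for a second coordinate. So $\GG$ is connected and has bounded degree.

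As in~\cite{BH}, the group $G$ generated by $\Gal(\overline F/k(x))$ and $\Gal(\overline F/k(y))$ acts on $\GG$. By Lemma~\ref{prim}, the stabilizers of $x$ and $y$ act primitively on their neighbours. Since $\GG$ is connected, $G$ is transitive on each side. Every vertex stabilizer therefore acts primitively on the neighbours of that vertex.

The following lemma is due to Fried~\cite{Fri}; see also~\cite{BH}.

\begin{lemma}\label{core}
If the orbit is finite, then $k(x)\cap k(y)\neq k$. If $\bar k(x)\cap\bar k(y)\neq\bar k$, then the orbit is finite.
\end{lemma}
\begin{proof}
In the first case, the symmetric functions of the first coordinates are fixed by $G$. They lie in $k(x)\cap k(y)$, and not all in $k$, because $x$ is transcendental over $k$. In the second case, a non-trivial relation $I(x)=J(y)$ holds on every edge. Then $I(u)=I(x)$ for every first coordinate $u$, which leaves finitely many possibilities.
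\end{proof}

\subsection{The branch points}
Let $k_0\subset\C$ be a countable algebraically closed field containing the weights. For $t_0\in\C\setminus k_0$, there is a field isomorphism $\iota:\bar k\to\C$ which fixes $k_0$ and sends $t$ to $t_0$. It identifies $C$ with the smooth model of the complex curve $t_0S(x,y)=1$.

\begin{lemma}\label{branch}
The curve $C$ has positive genus. The map $x:C\to\PP^1$ has at least four branch points, and some cross-ratio of them is not in $k_0$.
\end{lemma}
\begin{proof}
Take $t_0\notin k_0$ real, with $0<t_0S(1,1)<1$. By (A1), $S$ is strictly convex and proper in logarithmic coordinates. So the set
\[
D=\{(x,y)\in\,]0,+\infty[^2:\ t_0S(x,y)\leq1\}
\]
is compact, with a smooth boundary. Its projection is an interval $[x_-,x_+]$, with $x_-<1<x_+$. As $t_0\to0$, we have $x_-\to0$ and $x_+\to\infty$.

For $x\in\,]x_-,x_+[$, the kernel has two positive roots. The sum of the series $Y_1(x)$ is the least non-negative solution of~\eqref{fp}, so it is the smaller root. Having non-negative coefficients, $Y_1$ is holomorphic in the annulus $x_-<|x|<x_+$. At the two points of $\partial D$ above $x_\pm$, one has $S_y=0$, $S_x\neq0$ and $S_{yy}>0$. A small loop around $x_\pm$ therefore exchanges the two positive roots.

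The closed curves $\partial D$ and $\{(x,Y_1(x)):|x|=1\}$ meet at exactly one point, transversally. Hence the genus is positive.

Let $\varepsilon<1$ satisfy $x_-<\varepsilon$ and $1/\varepsilon<x_+$, with no branch point on the circles $|x|=\varepsilon^{\pm1}$. The monodromy along these circles fixes $Y_1$, and that around $x_\pm$ does not. So there are two distinct branch points $b_1,b_2$ in $|x|<\varepsilon$, and two more, $b_3,b_4$, in $|x|>1/\varepsilon$, possibly including $\infty$. Their cross-ratio
\[
\frac{(b_1-b_2)(1/b_4-1/b_3)}{(1-b_1/b_3)(1-b_2/b_4)}
\]
is non-zero and is $O(\varepsilon^2)$. If all the cross-ratios over $\bar k$ were in $k_0$, their images under $\iota$ would form a finite set independent of $t_0$. This is impossible, since $\varepsilon$ can tend to $0$ with $t_0$.
\end{proof}

\section{From Differential Equations to Projective Structures}\label{sec2}

We prove Theorem~\ref{th2} here.

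\subsection{The main idea of the proof}
The difference of two solutions of the equations satisfied by $f\,dx$ obeys one equation, rational in $x$ and in $y$. Changes of the unknown function commute with changes of the variable. We use them to lower the order of this equation until only a Schwarzian derivative remains.

\subsection{Preliminary results}
Two stronger relations imply~\eqref{proj}. Suppose that
\begin{equation}\label{aff}
y''/y'=\alpha(x)-\beta(y)y',\qquad \alpha\in k(x),\ \beta\in k(y).
\end{equation}
Then~\eqref{proj} holds with $r=\partial\alpha-\alpha^2/2$ and $\tilde r=\partial_y\beta-\beta^2/2$. In turn, \eqref{aff} follows by logarithmic differentiation from any relation
\begin{equation}\label{pluri}
c(x)=\tilde c(y)\,y'^{\,j},\qquad c\in k(x)^*,\ \tilde c\in k(y)^*,\ j\neq0 .
\end{equation}

Let $\psi$ be a differential indeterminate, $\psi_i=\partial^i\psi$ and $\tilde\psi_i=\partial_y^i\psi$. Put
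\[
\mathcal A=F[\psi_1,\psi_2,\dots],\quad \mathcal A_x=k(x)[\psi_1,\psi_2,\dots],\quad \mathcal A_y=k(y)[\tilde\psi_1,\tilde\psi_2,\dots].
\]
The $\tilde\psi_i$ are obtained from the $\psi_i$ by an invertible triangular $F$-linear substitution. Call $P\in\mathcal A$ \emph{common} if $\mathcal A_x$ and $\mathcal A_y$ each contain a multiple of $P$ by an element of $F^*$.

\begin{lemma}\label{common}
Let $f,g$ be as in Theorem~\ref{th2}, with $f$ D-algebraic and $f\notin k(x)$. Then there is a common polynomial which is not of the form $c\,\psi_1^j$ with $c\in F$.
\end{lemma}
\begin{proof}
Consider the ring
\[
\mathcal B=F[f,\partial f,\dots]=F[g,\partial_yg,\dots].
\]
Let $\mathfrak d$ be the kernel of the differential $F$-algebra homomorphism $\mathcal A\to\mathcal B\otimes_F\mathcal B$ defined by $\psi_1\mapsto f\otimes1-1\otimes f$. This map sends $\tilde\psi_1$ to $1\otimes g-g\otimes1$.

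By Lemma~\ref{disj}, $\mathcal B=F\otimes_{k(x)}k(x)[f,\partial f,\dots]$. So the map is obtained by extension of scalars from a map defined on $\mathcal A_x$, and $\mathfrak d$ is spanned over $F$ by $\mathfrak d\cap\mathcal A_x$. Likewise, it is spanned by $\mathfrak d\cap\mathcal A_y$. The same holds for $\mathfrak d_N=\mathfrak d\cap F[\psi_1,\dots,\psi_N]$.

Since $\mathcal B$ has finite transcendence degree, $\mathfrak d\neq0$. Take the least $N\geq1$ with $\mathfrak d_N\neq0$, and let $P$ be the greatest common divisor of the elements of $\mathfrak d_N$. A greatest common divisor does not change when the field of coefficients is extended, so $P$ is common.

The polynomial $P$ involves $\psi_N$. Otherwise, B\'ezout's identity in $F(\psi_1,\dots,\psi_{N-1})[\psi_N]$ would give a non-zero element of $\mathfrak d_{N-1}$. This settles the case $N\geq2$.

If $N=1$, then $P\in\mathfrak d$. The ring $\mathcal B\otimes_F\mathcal B$ is reduced, since the characteristic is zero. Moreover $f\notin F$, because $F\cap\M_x=k(x)$. So the image of $\psi_1$ is not nilpotent, and $P$ is not a monomial.
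\end{proof}

\subsection{Proof of Theorem~\ref{th2}}
If $f\in k(x)$, then $f=-y'g\neq0$ and $g\in F\cap\M_y=k(y)$. This is~\eqref{pluri}. Otherwise, take $P$ from Lemma~\ref{common}.

If $P=\sum c_j\psi_1^j=\sum c_jy'^j\tilde\psi_1^j$, the ratio of two non-zero coefficients gives~\eqref{pluri}. So we assume $P\notin F[\psi_1]$. The homogeneous components of a common polynomial are common, and we may assume that $P$ is homogeneous.

For $j\geq1$, let $L_j$ be the $F$-linear derivation of $\mathcal A$ induced by the vector field $\psi^{j+1}\,d/d\psi$. Explicitly,
\[
L_j\psi_i=\partial^i(\psi^{j+1})\big|_{\psi=0}.
\]
By linearity, the same formula holds with $\tilde\psi_i$ and $\partial_y$. So $L_j$ preserves $\mathcal A_x$ and $\mathcal A_y$, and it maps common polynomials to common polynomials. Moreover,
\begin{equation}\label{Lj}
[L_i,L_j]=(j-i)L_{i+j},\qquad L_j\psi_i=0\ \ (i\leq j),\qquad L_j\psi_{j+1}=(j+1)!\,\psi_1^{j+1}.
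\end{equation}

Give $\psi_i$ the weight $i$. Then $L_j$ preserves the weight of a monomial and raises its degree, which cannot exceed its weight. Replace $P$ by $L_1P$ or $L_2P$ as long as one of them is outside $F[\psi_1]$. This process stops. We obtain a common homogeneous $P\notin F[\psi_1]$ with $L_1P,L_2P\in F[\psi_1]$.

By the commutation relations, $L_jP=0$ for all $j\geq3$. By the last two relations of~\eqref{Lj}, $P$ then involves only $\psi_1,\psi_2,\psi_3$. Put
\[
\theta=\psi_2/\psi_1,\qquad \sigma=\psi_3/\psi_1-\tfrac32\theta^2,
\]
and write $P=\psi_1^dR(\theta,\sigma)$ with $R$ a polynomial over $F$. One computes
\[
L_1\theta=2\psi_1,\qquad L_1\sigma=L_2\theta=0,\qquad L_2\sigma=6\psi_1^2 .
\]
So both partial derivatives of $R$ are in $F$, and $R=c_2\sigma+c_1\theta+c_0$ with $(c_1,c_2)\neq(0,0)$.

Define $\tilde\theta$ and $\tilde\sigma$ in the same way from the $\tilde\psi_i$. Then $\theta=y'\tilde\theta+y''/y'$ and $\sigma=y'^2\tilde\sigma+\{y;x\}$. Since $P$ is common,
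\[
(c_2:c_1:c_0)\in\PP^2(k(x)),\qquad
\bigl(c_2y'^2:c_1y':c_2\{y;x\}+c_1y''/y'+c_0\bigr)\in\PP^2(k(y)).
\]
This gives~\eqref{pluri} if $c_1c_2\neq0$, \eqref{aff} if $c_2=0$, and~\eqref{proj} if $c_1=0$. \qed

\section{Rigidity of the Kernel Curve}\label{sec3}

We turn to Theorem~\ref{th3}. Throughout this section we assume that~\eqref{proj} holds and that the orbit is infinite, and we derive a contradiction.

\subsection{Sketch of the proof}
Near a regular point of the projective structure, the local monodromy fixes every vertex of $\GG$ whose value is also regular. These vertices are spread throughout $\GG$, and this forces the monodromy to be trivial. As a result, both projections of $C$ are coverings of orbifolds. We then exclude each possible geometry.

\subsection{Automorphisms with many fixed points}
\begin{lemma}\label{bounded}
Let $\gamma\in G$. Suppose that, for some $c$, every vertex of $\GG$ is within distance $c$ of a vertex fixed by $\gamma$. Then $\gamma$ acts trivially on $\GG$.
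\end{lemma}
\begin{proof}
We view the elements of $G$ as permutations of the vertices. Each cycle of $\gamma$ lies in a ball of radius $c$. So $\gamma$ has a finite order $e$, and it moves each vertex by at most $2c$. The same is true of its conjugates. Let $H$ be the normal subgroup that they generate. Each element of $H$ is a product of conjugates of $\gamma$.

We first show that the orbits of $H$ are finite, by the rearrangement used in Dietzmann's lemma. Fix a vertex $v$. The conjugates of $\gamma$ have finitely many restrictions, say $M$, to the ball of radius $2ce$ around $v$. In a product of more than $(e-1)M$ conjugates, some $e$ factors have the same restriction.

The identity $ab=(aba^{-1})a$ lets us move these $e$ factors, unchanged, to the right end of the product. The number of factors stays the same. The product of the $e$ selected factors acts on $v$ as the $e$-th power of any one of them, so it fixes $v$. We may delete them without changing the image of $v$. Hence $Hv$ lies in the ball of radius $2c(e-1)M$ around $v$.

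Suppose now that $\gamma$ acts non-trivially. Since $\GG$ is connected, some fixed vertex $u$ has a neighbour which is moved. The stabilizer $H_u$ is normal in $G_u$, and $G_u$ is primitive on the neighbours of $u$. So $H_u$ is transitive on these neighbours. By conjugation, the same holds at every vertex on the side of $u$.

It follows that the other side of $\GG$ is a single orbit of $H$. It is therefore finite, and so is $\GG$. This contradicts our assumption.
\end{proof}

\subsection{The orbifold structure}
Let $\PP_x$ and $\PP_y$ be the projective lines over $\bar k$ with coordinates $x$ and $y$. For $c\in C$, let $e_x(c)$ and $e_y(c)$ be the ramification indices of the two projections.

\begin{prop}\label{orbifold}
There is a function $\nu$ on $\PP_x\sqcup C\sqcup\PP_y$, with values in $\{1,2,\dots\}\cup\{\infty\}$ and equal to $1$ outside a finite set, such that
\begin{equation}\label{cover}
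\nu(x(c))=e_x(c)\,\nu(c),\qquad \nu(y(c))=e_y(c)\,\nu(c)\qquad(c\in C).
\end{equation}
\end{prop}
\begin{proof}
Join $x(c)$ to $y(c)$ for every $c\in C$. We call \emph{classes} the connected components of the resulting locally finite graph on $\PP_x\sqcup\PP_y$. Let $\Sigma$ be the finite set formed by the two points at infinity and the poles of $r$ and $\tilde r$.

Consider an infinite class. It contains a point $a\in\PP_x\setminus\Sigma$. Embed $\overline F$ in the field of Puiseux series in $z=x-a$ over $\bar k$. Each vertex $u$ of $\GG$ then has a value $u(0)$ in $\PP_x$ or $\PP_y$. It also has a multiplicity $m(u)>0$: the order in $z$ of $u-u(0)$, or of $1/u$ if $u(0)=\infty$.

An edge $(u,v)$ embeds $F\bar k$ in the Puiseux field, so it defines a point $c\in C$. If $m$ is the order in $z$ of a local parameter at $c$, then
\begin{equation}\label{mult}
m(u)=e_x(c)\,m,\qquad m(v)=e_y(c)\,m .
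\end{equation}
Every point of $C$ above $u(0)$ arises from an edge at $u$, and likewise for $v$. Hence paths in the class of $a$ lift to paths in $\GG$, from any vertex above their starting point.

Write $r_u=r$ or $r_u=\tilde r$, according to the side of $u$. Relation~\eqref{proj} holds on every edge. By the chain rule for the Schwarzian derivative, every vertex satisfies
\begin{equation}\label{schw}
\{u;z\}+r_u(u)\,(du/dz)^2=r(a+z).
\end{equation}

\emph{Step 1: regular values.} Suppose that $b=u(0)\notin\Sigma$. Choose formal power series $\varphi_a(z)=z+\cdots$ and $\varphi_b(w)=w+\cdots$ with Schwarzian derivatives $r(a+z)$ and $r_u(b+w)$. By~\eqref{schw}, $\varphi_b(u-b)$ has the same Schwarzian derivative as $\varphi_a$. It is therefore a M\"obius transform of $\varphi_a$ over $\bar k$, and it vanishes at $z=0$. So $u$ is a power series in $z$ and $m(u)=1$.

\emph{Step 2: all values.} Let $\gamma\in\Gal(\overline F/\bar k(x))$ be induced by $z^{1/j}\mapsto e^{2\pi i/j}z^{1/j}$, $j\geq1$. By Step~1, it fixes every vertex whose value is outside $\Sigma$. The class is infinite and connected, so each of its points is within distance $|\Sigma|$ of a point outside $\Sigma$. Lifting paths, we see that Lemma~\ref{bounded} applies to $\gamma$.

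Thus every vertex is a Laurent series in $z$. So is every element of $\bar k(u,v)$, for any edge $(u,v)$. The three multiplicities in~\eqref{mult} are therefore integers.

\emph{Step 3: definition of $\nu$.} Let $b=u(0)$. We have
\[
\{u;z\}=\frac{1-m(u)^2}{2z^2}+O(1/z).
\]
If $b$ is finite, \eqref{schw} gives $r_u(b+w)=\rho/w^2+O(1/w)$, where $m(u)^{-2}=1-2\rho$. If $b=\infty$, the same formula holds with $r_u(w)=\rho/w^2+O(1/w^3)$ at infinity. So $m(u)$ depends only on $b$, and we call it $\nu(b)$. It equals $1$ outside $\Sigma$. Putting $\nu(c)=m$ in~\eqref{mult} gives~\eqref{cover} above every infinite class.

Finitely many finite classes meet $\Sigma$ or contain a branch point of a projection. Put $\nu=\infty$ on them and on the points of $C$ above them. Put $\nu=1$ on and above the other finite classes.
\end{proof}

\subsection{Proof of Theorem~\ref{th3}}
We use Margulis' commensurator theorem~\cite[Ch.~IX]{Mar}: \emph{a non-arithmetic lattice of $PSL_2(\mathbb R)$ has finite index in its commensurator}. There are countably many conjugacy classes of arithmetic lattices. We can therefore choose $k_0$ so that it contains every cross-ratio of cone points and cusps of every arithmetic quotient of genus zero.

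Transport the curves to $\C$ by $\iota$. Regard the points with $\nu=\infty$ as cusps, and the other points with $\nu>1$ as cone points of order $\nu$. By~\eqref{cover}, $C\to\PP_x$ and $C\to\PP_y$ are finite coverings of orbifolds, and $\nu\geq2$ at every branch point. By Lemma~\ref{branch}, the orbifold Euler characteristic satisfies
\[
\chi(\PP_x)=2-\sum_b\bigl(1-1/\nu(b)\bigr)\leq0 .
\]
The characteristics of the three orbifolds have the same sign.

Suppose that they are negative. The orbifolds are then quotients of the upper half-plane $\mathbb H$ by lattices $\Gamma_x\supset\Gamma\subset\Gamma_y$, with finite indices. If $\Gamma_x$ is arithmetic, all cross-ratios of the branch points of $x$ are in $k_0$. This contradicts Lemma~\ref{branch}.

If $\Gamma_x$ is not arithmetic, its commensurator $\Gamma'$ is a lattice containing $\Gamma_x$ and $\Gamma_y$. A non-constant rational function on $\mathbb H/\Gamma'$ is then rational in $x$ and in $y$. By Lemma~\ref{core} the orbit is finite, a contradiction.

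So the characteristics vanish. Then $\PP_x$ has no cusp and exactly four cone points, all of order $2$, and these are the branch points of $x$. Since $C$ has positive genus, it is a torus with $\nu\equiv1$. Its fundamental group is a torsion-free subgroup of the orbifold group $\Z^2\rtimes\{\pm1\}$ of $\PP_x$, so it lies in $\Z^2$. Hence $x$ factors through the double cover of $\PP_x$ branched at these four points.

Over $\bar k$, the set of branch points is stable under $\Gal(\bar k/k)$. So the corresponding quadratic extension of $\bar k(x)$ in $F\otimes_k\bar k$ is stable too. By Galois descent, $F$ contains a quadratic extension of $k(x)$. Lemma~\ref{prim} gives $n=1$.

The same argument applies to the other coordinate. Thus $\St\subset\{-1,0,1\}^2$, contrary to (A2). \qed

\section{Walks with Small Backward Steps}\label{secB}

\subsection{The main idea of the proof}
Fix $p$, and write $A=A_p$, $B=B_p$. Substituting $y=Y_1$ in~\eqref{fe} gives
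\begin{equation}\label{inj}
A+B=x^{p_1+1}y^{p_2+1}\in F,\qquad A\in\M_x,\quad B\in\M_y .
\end{equation}
Theorems~\ref{th2} and~\ref{th3} apply once we know that $\partial A$ is not rational. As in~\cite{IR}, this comes from the positivity of a harmonic function near the branch point $x_+$. Two further lemmas deal with the variable $t$ and with finite orbits.

\subsection{Preliminary results}
\begin{lemma}\label{irr}
Under (B), $\partial A\notin k(x)$.
\end{lemma}
\begin{proof}
Suppose the contrary. Fix a real $t$ with $0<tS(1,1)<1$, at which the denominator of $\partial A$ does not vanish identically. Let $D$ be as in Lemma~\ref{branch}.

For $(x,y)\in\partial D$, the numbers $t\mu(i,j)x^iy^j$ form a step distribution with mean $(txS_x,tyS_y)$. Let $\tau$ be the exit time from the quadrant of the corresponding random walk started at $p$. The interpretation of $A$ and $B$ as exit series gives
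\begin{equation}\label{exit}
x^{p_1+1}y^{p_2+1}-A(x)-B(y)=x^{p_1+1}y^{p_2+1}\,\mathrm{P}(\tau=\infty).
\end{equation}
In particular, $A$ and $B$ converge at these points.

Let $(x_+,y_+)$ be the rightmost point of $D$. Near it, $\partial D$ is an analytic graph $x=X(y)$ on which $S_x>0$ and $S_y$ has the sign of $y-y_+$. For $y<y_+$, the vertical drift is negative and~\eqref{exit} vanishes.

For $y>y_+$, both drifts are positive. The walk can reach points far from both axes without leaving the quadrant. Indeed, it can repeat a non-zero step of $\Z_+^2$ and, if this step is parallel to an axis, then use a step pointing away from that axis. By the law of large numbers, \eqref{exit} is positive.

Now $B$ is analytic at $y_+$, because it converges at larger points. Since $A$ is bounded on $[0,x_+]$, its rational derivative has no pole at $x_+$. So $A$ extends analytically to $x_+$. The left-hand side of~\eqref{exit}, taken at $x=X(y)$, is then analytic at $y_+$. It vanishes on one side of $y_+$ and is positive on the other, which is impossible.
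\end{proof}

\begin{lemma}\label{time}
Let $f\in\M_x$ and $g\in\M_y$ satisfy $f+\lambda g\in F$ for some $\lambda\in F^*$. If $f$ and $g$ are D-algebraic in $t$, then $f$ is D-algebraic in $x$.
\end{lemma}
\begin{proof}
The $F$-span of the derivations $\partial$ and $\partial/\partial t$ of $\LL$ has a basis of commuting derivations $\delta_1,\delta_2$ which extend the two partial derivatives of $F=\C(x,y)$. Since $\delta_2x=0$, $\delta_2$ acts on $\M_x$ as a multiple of the derivative in $t$. Since $\delta_1y=0$, the same is true of $\delta_1$ on $\M_y$.

So $f$ is D-algebraic over $F$ for $\delta_2$ and, through $g$, for $\delta_1$. Differentiating minimal equations, we find $N$ such that
\[
\delta_i^{N+1}f\in F(f,\delta_if,\dots,\delta_i^Nf),\qquad i=1,2.
\]
The field generated over $F$ by the $\delta_1^i\delta_2^jf$ with $i,j\leq N$ is then stable under $\delta_1$ and $\delta_2$, hence under $\partial$. It has finite transcendence degree.
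\end{proof}

\begin{lemma}\label{inv}
If the orbit is finite, every element of $\M_x\cap\M_y$ is algebraic over $\K(x)$.
\end{lemma}
\begin{proof}
We first show that $\RR_x\cap\RR_y=\K$, a version of the invariant lemma of~\cite{BBR}. Let $g$ belong to the intersection, with $g\notin\K$. After subtracting $g(0,t)$ and multiplying by a power of $t$, we may assume that $g\in y\,\C[[y,t]]$ and $g(y,0)\neq0$.

Since $Y_1=O(t)$ and $g\in\RR_x$, we have $g\in t\,\C[[x,t]]$. By Weierstrass' theorem, $y$ is integral over $\C[[g,t]]\subset\C[[x,t]]$. Its monic minimal polynomial over $\M_x$ must then have coefficients in $\C[[x,t]]$. By Lemma~\ref{disj}, this polynomial is $-K/(txa_n)$. Its coefficient of $y$ has a pole at $t=0$, a contradiction.

By Lemma~\ref{core}, there is $I\in k(x)\cap k(y)$ with $I\notin k$. Let $W\in\M_x\cap\M_y$. Choose common denominators $d\in\RR_x$ and $\tilde d\in\RR_y$ for $I$ and $W$. Evaluation at $(I,W)$ maps the polynomials over $\K$ of degree at most $N$ to
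\[
d^{-N}\RR_x/\RR_x\ \oplus\ \tilde d^{-N}\RR_y/\RR_y .
\]
By Weierstrass' theorem, this space has dimension $O(N)$ over $\K$, while the polynomials form a space of dimension of order $N^2$. For large $N$, some non-constant polynomial in $I$ and $W$ therefore takes its value in $\RR_x\cap\RR_y=\K$. As $I$ is transcendental over $\K$, $W$ is algebraic over $\K(I)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th1} under (B)}
If $Q_p$ is D-algebraic in $t$, so are $A$ and $B$. By~\eqref{inj} and Lemma~\ref{time}, $A$ is then D-algebraic in $x$. The same conclusion holds directly if $Q_p$ is D-algebraic in $x$.

In both cases, \eqref{inj} and Lemma~\ref{irr} show that Theorem~\ref{th2} applies to $f=\partial A$ and $g=\partial_yB$. By Theorem~\ref{th3}, the orbit is finite. The variable $y$ is symmetric. This proves i).

Suppose that the orbit is finite, and take $I\in k(x)\cap k(y)$ with $I\notin k$. The derivation
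\[
\nabla=(\partial I)^{-1}\partial=(\partial_yI)^{-1}\partial_y
\]
preserves $\M_x$ and $\M_y$. The element $x^{p_1+1}y^{p_2+1}$ is algebraic over $k(I)$, so it is annihilated by a non-zero operator $L\in k(I)[\nabla]$. By~\eqref{inj},
\[
LA=-LB\in\M_x\cap\M_y .
\]
By Lemma~\ref{inv}, $LA$ is algebraic over $\K(x)$. The elements of $\K$ are constants for $\partial$, so $A$ is D-algebraic in $x$. By~\eqref{fe}, so is $Q_p$. Symmetry gives ii). \qed

\section{Walks with Small Forward Steps}\label{secF}

\subsection{The main idea of the proof}
We keep the notation $\St$ for a model satisfying (A1)--(A3), and study $-\St$. The two orbits correspond under $(u,v)\mapsto(1/u,1/v)$. By time reversal, the generating function of $-\St$ is
\[
\widehat Q(\xi,\eta;t)=\sum_{p\in\Z_+^2}Q_p(0,0;t)\,\xi^{p_1}\eta^{p_2}.
\]
We express its coefficients as residues of a differential form which is shared by the two variables. This form plays the role of $dA$.

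\subsection{A residue formula}
Let $X_1(y)\in\C((y))((t))$ be the first-passage root with the coordinates exchanged. The symbols $\Res_x$ and $\Res_y$ denote the coefficients of $x^{-1}$ and $y^{-1}$.

\begin{lemma}\label{res}
There are $W\in\M_x\cap\M_y$, non-zero elements $\omega\in\RR_x[1/x]$ and $\tilde\omega\in\RR_y[1/y]$, and $c\in\C^*$, such that $\omega=y'\tilde\omega$ is equal to $\partial W/W$ or to $-\partial W$, and, for all $p$,
\begin{equation}\label{residue}
c\,t\,Q_p(0,0)=\Res_x\bigl(x^{p_1+1}Y_1^{p_2+1}\omega\bigr)=-\Res_y\bigl(X_1^{p_1+1}y^{p_2+1}\tilde\omega\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Every element of $\C[[x,y,t]]$ is congruent modulo $K$ to a sum $f(x,t)+g(y,t)$ with $f(0,t)=0$. To see this, replace $xy$ by $t\,xyS$ repeatedly; the process converges $t$-adically. The identities below come from congruences modulo $K$. They hold after either of the substitutions $y=Y_1$ and $x=X_1$.

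Put $\kappa=\min\{i:\mu(i,-1)>0\}$ and $\kappa'=\min\{j:\mu(-1,j)>0\}$. For $h\in\RR_y[1/y]$,
\[
\Res_x\bigl(h(Y_1)\,\partial Y_1\bigr)=\kappa\Res_yh .
\]
Indeed, $h$ is a derivative plus a multiple of $1/y$, and $\Res_x(\partial Y_1/Y_1)=\kappa$ by Lemma~\ref{root}. There is a symmetric rule with $\kappa'$.

Once $\omega$ and $\tilde\omega$ are defined, put $\alpha=\Res_x(A_p\omega)$ and $\beta=\Res_y(B_p\tilde\omega)$. By~\eqref{fe}, the two residues in~\eqref{residue} are $\alpha+\kappa\beta$ and $\beta+\kappa'\alpha$.

By (A1), $\St$ contains $(-1,-1)$, $(0,-1)$ or $(-1,0)$. Up to an exchange of the coordinates, there are two cases.

\emph{Case 1: $c=\mu(-1,-1)>0$.} Here $\kappa=\kappa'=-1$. We use a factorization of the type found in Cohen and Boxma~\cite{CB}. Write $\log(xyS/c)\equiv f+g$ modulo $K$. Then
\[
W=xe^{-f}=c\,t\,e^g/y .
\]
Take $\omega=\partial W/W=1/x-\partial f$ and $\tilde\omega=-1/y+\partial_yg$. We get $\alpha=A_p(0)=0$ and $\beta=-B_p(0)=-c\,t\,Q_p(0,0)$. This gives~\eqref{residue}.

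\emph{Case 2: $\mu(-1,-1)=0$ and $c=\mu(0,-1)>0$.} Here $\kappa=0$ and $\kappa'\geq0$. Write
\[
K=xK_1(x,y)-tE_2(y),\qquad K_1=K_1(0,y)+xK_2(x,y).
\]
We have $K_1=yU-tV$ for some units $U,V$ of $\C[[x,y,t]]$, and $K_1(0,0)=-ct$. Modulo the ideal $(K,K_1)$, $y$ is $t$ times a unit and $tE_2(y)=0$. So $t^{\kappa'+2}$ belongs to this ideal.

It follows that $K_2/K_1=f+g$ with $f\in\RR_x$ and $g\in\RR_y$. The relation $xK_1=tE_2(y)$ gives
\[
\frac1x=\frac{K_1(0,y)}{tE_2(y)}+\frac{K_2}{K_1},\qquad\text{so that}\qquad
W=\frac1x-f=\frac{K_1(0,y)}{tE_2(y)}+g .
\]
Take $\omega=-\partial W$ and $\tilde\omega=-\partial_yW$. With $c'=\mu(-1,\kappa')$, the leading terms in $x$ and in $y$ are
\begin{align*}
\omega&=x^{-2}+\cdots, & A_p&=c\,t\,Q_p(0,0)\,x+\cdots,\\
\tilde\omega&=-(\kappa'+1)(c/c')\,y^{-\kappa'-2}+\cdots, & B_p&=c'\,t\,Q_p(0,0)\,y^{\kappa'+1}+\cdots.
\end{align*}
Thus $\alpha=c\,t\,Q_p(0,0)$ and $\beta=-(\kappa'+1)\alpha$. This gives~\eqref{residue}.
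\end{proof}

\subsection{Proof of Theorem~\ref{th1} under (F)}
Expand $\phi=xY_1\omega/(1-\eta Y_1)$ in $\C((x))[\eta]((t))$. Write $\phi=\phi_-+\phi_+$, where $\phi_-$ collects the negative powers of $x$. By~\eqref{residue},
\begin{equation}\label{neg}
\phi_-=c\,t\,x^{-1}\,\widehat Q(1/x,\eta;t).
\end{equation}
There is a symmetric formula involving $\tilde\omega$.

Suppose that $\widehat Q$ is D-algebraic in $\xi$. At $\eta=0$, we have $\phi_+\in\RR_x$, and $\phi_-=xy\omega-\phi_+$ is D-algebraic in $x$. Let $y^*$ be another root of the kernel. By Lemma~\ref{disj}, $y\mapsto y^*$ defines an embedding of $\M_x(y)$, over $\M_x$, in an algebraic closure of $\M_x$.

This embedding commutes with the derivations in $x$ and $t$, because they extend uniquely to algebraic extensions. So $xy^*\omega-\phi_+$ is also D-algebraic in $x$. Subtracting and dividing by $x(y-y^*)$, we see that $\omega$ is D-algebraic in $x$.

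Suppose instead that $\widehat Q$ is D-algebraic in $t$. The same argument and its symmetric version show that $\omega$ and $\tilde\omega$ are D-algebraic in $t$. By Lemma~\ref{time}, $\omega$ is again D-algebraic in $x$.

In both cases, Theorem~\ref{th2} applies to $f=\omega$ and $g=-\tilde\omega$. By Theorem~\ref{th3}, the orbit is finite. The variable $\eta$ is symmetric. This proves i).

Finally, suppose that the orbit is finite. By Lemma~\ref{inv}, $W$ is algebraic over $\K(x)$. So is $\omega$, and $\phi$ is algebraic over $\K(\eta,x)$. Hence $L\phi=0$ for a non-zero linear differential operator $L$ in $\partial$, with coefficients in $\C[[t]][\eta,x]$.

The series $L\phi_-=-L\phi_+$ contains no negative power of $x$, and its exponents of $x$ are bounded above. It is therefore a polynomial in $x$, whose coefficients are constants for $\partial$. So $\phi_-$ is D-algebraic in $x$ and, by~\eqref{neg}, $\widehat Q$ is D-algebraic in $\xi$. The symmetric formula gives the variable $\eta$. This proves ii). \qed

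\begin{thebibliography}{99}

\bibitem{BBR} O.~Bernardi, M.~Bousquet-M\'elou, and K.~Raschel, \emph{Counting quadrant walks via Tutte's invariant method}, Combinatorial Theory \textbf{1} (2021), no.~3.

\bibitem{BH} P.~Bonnet and C.~Hardouin, \emph{Galoisian structure of large steps walks in the quadrant}, arXiv:2405.03508. Extended abstract: arXiv:2409.11084.

\bibitem{BBM} A.~Bostan, M.~Bousquet-M\'elou, and S.~Melczer, \emph{Counting walks with large steps in an orthant}, J. Eur. Math. Soc. \textbf{23} (2021), 2221--2297.

\bibitem{BM} M.~Bousquet-M\'elou and M.~Mishna, \emph{Walks with small steps in the quarter plane}, Contemp. Math. \textbf{520} (2010), 1--39.

\bibitem{Cas} G.~Casale, \emph{Enveloppe galoisienne d'une application rationnelle de $\mathbb P^1$}, Publ. Mat. \textbf{50} (2006), 191--202.

\bibitem{CB} J.~W. Cohen and O.~J. Boxma, \emph{Boundary value problems in queueing system analysis}, North-Holland, 1983.

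\bibitem{DER} T.~Dreyfus, A.~Elvey Price, and K.~Raschel, \emph{Enumeration of weighted quadrant walks: criteria for algebraicity and D-finiteness}, arXiv:2409.12806.

\bibitem{DH} T.~Dreyfus and C.~Hardouin, \emph{Length derivative of the generating function of walks confined in the quarter plane}, Confluentes Math. \textbf{13} (2021).

\bibitem{DHRS} T.~Dreyfus, C.~Hardouin, J.~Roques, and M.~F. Singer, \emph{On the nature of the generating series of walks in the quarter plane}, Invent. Math. \textbf{213} (2018), 139--203.

\bibitem{FR} G.~Fayolle and K.~Raschel, \emph{About a possible analytic approach for walks in the quarter plane with arbitrary big jumps}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 89--94.

\bibitem{Fri} M.~Fried, \emph{Poncelet correspondences: finite correspondences; Ritt's theorem; and the Griffiths--Harris configuration for quadrics}, J. Algebra \textbf{54} (1978), 467--493.

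\bibitem{HS} C.~Hardouin and M.~F. Singer, \emph{On differentially algebraic generating series for walks in the quarter plane}, Selecta Math. \textbf{27} (2021).

\bibitem{IR10} I.~Ignatiouk-Robert, \emph{Martin boundary of a reflected random walk on a half-space}, Probab. Theory Related Fields \textbf{148} (2010), 197--245.

\bibitem{IR} I.~Ignatiouk-Robert, \emph{A classification of asymptotic behaviors of Green functions of random walks in the quadrant}, arXiv:2311.06652.

\bibitem{Kri} R.~Krishnamoorthy, \emph{Correspondences without a core}, Algebra Number Theory \textbf{12} (2018), 1173--1214.

\bibitem{Mar} G.~A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{Moc} S.~Mochizuki, \emph{Correspondences on hyperbolic curves}, J. Pure Appl. Algebra \textbf{131} (1998), 227--244.

\bibitem{Tro} V.~I. Trofimov, \emph{Automorphisms of graphs and a characterization of lattices}, Math. USSR-Izv. \textbf{22} (1984), 379--391.

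\end{thebibliography}
\end{document}
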